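\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.3cm,top=2.7cm,right=3.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\bR}{\bar R}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Counting singular hypersurfaces]{Counting the singular hypersurfaces that obstruct the Lefschetz properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Gennaro, Ilardi and Vall\`es showed that the failure of the Strong Lefschetz Property is measured by a number of Laplace equations, or equivalently by a number of hypersurfaces with a general multiple point. We determine which numbers occur. For every dimension, degree $d$, range $k$ and number of generators, we find all the possible ranks of $\times L^k:A_{d-k}\to A_d$ for artinian ideals generated in degree $d$. The resulting bound also holds for ideals generated in lower degrees, with no hypothesis on syzygies. For $k=1$ it is the sharp form of Green's restriction theorem for base point free linear systems. Finally we disprove a conjecture of the same authors on powers of linear forms, in every odd degree at least five.
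\end{abstract}

\maketitle

\section{Introduction}

A projection of a Veronese variety satisfies a Laplace equation when its general osculating space of some order is smaller than expected. The first example is Togliatti's surface, which is apolar to the ideal $(x^3,y^3,z^3,xyz)$. Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO} related such equations to the failure of the \textit{Weak Lefschetz Property} (WLP).

Di Gennaro, Ilardi and Vall\`es \cite[Theorem 5.1]{DIV} extended this relation to the \textit{Strong Lefschetz Property} (SLP). Let $I\subset R=\C[x_0,\ldots,x_n]$ be artinian, $A=R/I$, and $L$ a general linear form. For $I$ generated in one degree, and under a hypothesis on its syzygies, they identify three numbers: the amount $\delta$ by which $\times L^k:A_{d-k}\to A_d$ misses maximal rank, the number of non trivial Laplace equations of order $d-k$, and the excess number of hypersurfaces apolar to $I_d$ with multiplicity $d-k+1$ at a general point. The correspondence was developed in \cite{DI}, and Almeida, Andrade and Gondim \cite{AAG} extended it to all homogeneous ideals.

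These theorems do not say for which $n$, $d$, $k$, $\dim A_d$ and $\delta$ the equivalent conditions can hold. The theorems of Macaulay and Green give a bound (\cite{Gr}, see also \cite{HP}), which is sharp when $I_d$ is allowed to have base points. For artinian ideals generated in degree $d$, the earlier work that we know concerns extreme cases. Mezzetti and Mir\'o-Roig \cite{MM} proved that a monomial Togliatti system of degree $d\ge4$ has at least $2n+1$ generators. At the other end, Altafi and Boij \cite{AB} found the least $\dim A_d$ for a monomial ideal failing the WLP, and Altafi and Lundqvist \cite{AL} found it for failure at a range $k\ge2$. Recently Kuzmanovski \cite{Ku} proved that lex-plus-powers ideals are extremal for hyperplane restriction when $d$ is large with respect to $n$ and to the number of generators.

We answer the question for all values of the parameters. Fix $n\ge2$ and $1\le k<d$, and put $t=d-k$. Write an integer $s\ge1$ in the form
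\begin{equation}\label{exp}
s=\binom{m_t}{t}+\binom{m_{t-1}}{t-1}+\cdots+\binom{m_j}{j},\qquad m_t>\cdots>m_j\ge j\ge1,
\end{equation}
and set
$$B(s)=\sum_{i=j}^t\binom{m_i+k}{i+k}-(m_t-t+1),\qquad q(s)=\min\Big\{n-1,\Big\lfloor\frac{s-1}{t}\Big\rfloor\Big\}.$$
We define
$$\Phi(s)=\max\{B(s),\ s+kq(s)-1,\ s\},$$
with one exception: if $n=2$, $k=1$ and $d\ge3$, then $\Phi(3d-4)=3d-3$.

\begin{thm}\label{main}
Let $s,v$ be integers with $1\le s\le\binom{n+t}{n}$. The following conditions are equivalent:
\begin{enumerate}
\item There is an artinian ideal $I\subset R$, generated in degrees at most $d$, such that $\dim A_d=v$ and $\times L^k:A_{d-k}\to A_d$ has rank $s$ for general $L$.
\item There is such an ideal generated by $\binom{n+d}{n}-v$ forms of degree $d$.
\item There is a $v$-dimensional space of forms of degree $d$ on $\p^n$, containing no non zero power of a linear form, in which the forms of multiplicity at least $d-k+1$ at a general point make up a subspace of dimension $v-s$.
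\item $s\le v\le\Phi(s)$.
\end{enumerate}
\end{thm}

The new content is the equivalence with (4). Since $\delta=\min\{\dim A_t,v\}-s$, it lists all the numbers of Laplace equations that occur for a given number of generators of degree $d$. The value $B(s)$ comes from lex-plus-powers ideals. These are not always extremal, and most of the work consists in finding when they can be beaten. The single value $s=\binom{n+t}{n}-1$ extends the bound of \cite{MM} to non monomial ideals and to all ranges.

\begin{coro}\label{gens}
Among the artinian ideals generated in degree $d$ for which $\times L^k:A_{d-k}\to A_d$ is not injective, the least number of generators is $\binom{n+k}{k}+n$, unless $(n,d,k)$ is $(2,3,1)$, $(3,2,1)$ or $(2,d,d-1)$. In these cases it is one less.
\end{coro}

For ideals generated in a prescribed degree smaller than $d$, the bound (4) holds with or without syzygies, but we do not claim that it is sharp in this smaller class. A sharp answer there would decide the SLP for complete intersections generated in one degree.

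The paper is organized as follows. In Section \ref{s3} we recall the correspondence of \cite{DIV}, encode all the ranks in one ideal on a general hyperplane, and differentiate this ideal as the hyperplane moves. In Section \ref{s4} we bound the growth of a Hilbert function in terms of a base locus. The bound of Theorem \ref{main} is proved in Section \ref{s5}, and the ideals that reach it are built in Section \ref{s6}. In Section \ref{s7}, which is independent of the main theorem, we use singular curves to disprove \cite[Conjecture 1]{DIV}.

\section{Notations}

We work over $\C$ and write $r_t=\dim R_t$. The ring $R$ acts by differentiation on $S=\C[X_0,\ldots,X_n]$, the ring of polynomial functions on $R_1$.

If $W$ is a space of forms of positive degree in a polynomial ring $P$, then $\gamma(W)$ is the Krull dimension of $P/(W)$. Thus $W$ is base point free when $\gamma(W)=0$. Restriction to a general hyperplane changes $\gamma$ into $\max\{\gamma-1,0\}$, and adding one form to $W$ lowers $\gamma$ by at most one.

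For $t\ge1$ and $s$ as in \eqref{exp} we put
$$s^{\ang t}=\sum\binom{m_i+1}{i+1},\quad s_{\ang t}=\sum\binom{m_i-1}{i},\quad c_t(s)=m_t-t+1,\quad f_t(s)=s^{\ang t}-c_t(s).$$
All four numbers are zero for $s=0$. For $s\ge1$ the definitions give
\begin{equation}\label{id}
s^{\ang t}-s=(s_{\ang t})^{\ang t}=(s^{\ang t})_{\ang{t+1}},\qquad c_{t+1}(s^{\ang t})=c_t(s)=c_t(s_{\ang t})+1,
\end{equation}
and therefore
\begin{equation}\label{rec}
f_t(s)=s-1+f_t(s_{\ang t}).
\end{equation}

These numbers count monomials. Order the monomials of degree $t$ in variables $y_1<y_2<\cdots$ lexicographically, comparing first the exponents of the largest variable, and let $\Lambda_t(s)$ be the set of the $s$ smallest ones. It contains $c_t(s)$ pure powers and $s_{\ang t}$ monomials prime to $y_1$. The monomials of degree $t+1$ whose divisors of degree $t$ all lie in $\Lambda_t(s)$ form $\Lambda_{t+1}(s^{\ang t})$. In particular $s_{\ang t}$ is non decreasing in $s$, and $s^{\ang t}$ is strictly increasing. By \eqref{rec} and induction, $f_t(0)=f_t(1)=0$ and $f_t$ is strictly increasing for $s\ge1$.

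Let $C$ be a standard graded algebra with $\dim C_t=s$, and $\ell$ a general linear form. Macaulay's theorem says that $\dim C_{t+1}\le s^{\ang t}$, and Green's theorem says that $\dim(C/\ell C)_t\le s_{\ang t}$. We refer to \cite[Section 4.2]{BH} for this material.

\section{Lefschetz properties and osculating spaces}\label{s3}

\begin{defi}
An ideal $I$ fails the SLP at the range $k$ in degree $t$ if $\times L^k:A_t\to A_{t+k}$ is neither injective nor surjective for general $L$. For $k=1$ we speak of failure of the WLP.
\end{defi}

Put $U=I_d$ and $V=U^\perp\subset S_d$, so that $v=\dim A_d=\dim V$. An ideal generated in degrees at most $d$ is artinian if and only if $U$ is base point free. This means that $V$ contains no non zero power of a linear form.

The rank of $\times L^k:A_t\to A_d$ is $s=\dim(U+L^kR_t)/U$, and it depends only on $U$. A form of $S_d$ is killed by $L^k$ exactly when it has multiplicity at least $t+1$ at the point $[L]$, as one sees by taking $L=x_0$. The forms of $V$ with this property thus make up a space of dimension $v-s$. Equivalently, the $t$-jets of $V$ at $[L]$ span a space of dimension $s$, so the map defined by $V$ has a $t$-th osculating space of projective dimension $s-1$. This is the correspondence of \cite{DIV,AAG}, and it shows that (1), (2) and (3) in Theorem \ref{main} are equivalent.

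We now treat all the ranges together. Assume $v\ge1$ and put $e=d-1\ge1$. Let $\bR=R/(L)$ and, for $0\le i\le d$, let $J_i\subset\bR_i$ be the image of $\{G\in R_i\mid L^{d-i}G\in U\}$. In particular $J_d$ is the restriction of $U$ to $L$. We write
$$h_i=\dim\bR_i/J_i,\qquad \sigma_i=h_0+\cdots+h_i.$$
Multiplication by $L^{d-i}$ identifies $\bR_i/J_i$ with $(U+L^{d-i}R_i)/(U+L^{d-i+1}R_{i-1})$. Hence $\sigma_i$ is the rank of $\times L^{d-i}:A_i\to A_d$. We have $\sigma_0=1$ and $\sigma_d=v$.

Let $T=\ang{x_0,\ldots,x_{n-1}}$, and let $L$ move in the affine space $x_n+T$, so that $T\simeq\bR_1$. On a dense open subset $\Omega$, the spaces $\cU^j_L=U\cap L^jR_{d-j}$ form subbundles $\cU^j$ of the trivial bundle with fibre $U$. We shrink $\Omega$ so that $\gamma(J_e)$ and the dimensions of the $\bR_1J_i$ are also constant. A local section of $\cU^j$ is written $L^jG$, where $G$ depends on $L$. For $j\ge1$, its derivative in a direction $w\in T$ is
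\begin{equation}\label{der}
\partial_w(L^jG)=L^{j-1}(jwG+L\,\partial_wG)\in U.
\end{equation}
The following consequence is a classical property of fundamental forms \cite{GH}; see \cite{FGHM} for a version about unexpected hypersurfaces.

\begin{lem}\label{ideal}
We have $\bR_1J_i\subset J_{i+1}$ for $i<d$. Moreover $\sigma_{i+1}\le\sigma_i^{\ang i}$ and $h_i\le(\sigma_i)_{\ang i}$ for $1\le i<d$.
\end{lem}
\begin{proof}
The inclusion follows from \eqref{der}. So the $J_i$ are the pieces of degree at most $d$ of an ideal $J$. Apply the theorems of Macaulay and Green to $(\bR/J)[z]$. Its Hilbert function in these degrees is $\sigma$, and its quotient by a general linear form is $\bR/J$.
\end{proof}

If $U$ is base point free then so is $J_d$, and hence $\dim J_d/\bR_1J_e\ge\gamma(J_e)$. In the case of equality, one more derivative gives a strong constraint.

\begin{lem}\label{second}
Assume that $U$ is base point free and that $\dim J_d/\bR_1J_e=\gamma(J_e)=\gamma\ge1$. Let $j=1$, or let $j=2$ and assume that $J_e=\bR_1J_{e-1}$. For general $L$, let $F_1,\ldots,F_\gamma$ span a complement of $\bR_1J_e$ in $J_d$. Then there are a linear map $w\mapsto G_w$ from $\bR_1$ to $\bR_{d-j}$ and forms $Q_1,\ldots,Q_\gamma$ of degree $j+1$ on the vector space $\bR_1$, not all zero, such that
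$$w^jG_w\equiv Q_1(w)F_1+\cdots+Q_\gamma(w)F_\gamma\pmod{\bR_1J_e}\qquad\text{for all }w\in\bR_1.$$
\end{lem}
\begin{proof}
Let $\cN_L\subset U$ be the preimage of $\bR_1J_e$. These spaces form a subbundle $\cN$ of corank $\gamma$. By \eqref{der}, $\cN$ is spanned by the local sections of $\cU^1$ and their first derivatives. If $J_e=\bR_1J_{e-1}$, then $\cU^1$ is obtained from $\cU^2$ in the same way. In both cases $\cN$ is spanned by the derivatives of order at most $j$ of the sections of $\cU^j$.

Suppose that the derivatives of order $j+1$ also lie in $\cN$. Then $\cN$ is stable under differentiation, so its fibre is a constant subspace $U'\subset U$. The general restriction of $U'$ is $\bR_1J_e$ and $\gamma\ge1$, so $\gamma(U')=\gamma+1$. This is impossible, because $U$ is base point free and $\dim U/U'=\gamma$.

By polarization there is therefore a section $u=L^jG$ such that, for general $L$, we have $\partial_w^{j+1}u\notin\cN_L$ for some $w$. The form $\partial_w^{j+1}u$ belongs to $U$, is homogeneous of degree $j+1$ in $w$, and is congruent to $(j+1)!\,w^j\partial_wG$ modulo $L$. We take for $G_w$ the class of $\partial_wG$.
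\end{proof}

\section{Hilbert functions and base loci}\label{s4}

In this section $P$ is a polynomial ring in $N\ge1$ variables. The inequality below is related to the results of Chiantini and Migliore on almost maximal growth \cite{CM}. It is also a consequence of the Eisenbud--Green--Harris conjecture, a proof of which appears in the recent preprint \cite{OAI}. We need information on equality, and we give a direct proof that uses neither.

\begin{prop}\label{growth}
Let $e\ge1$ and $W\subset P_e$. Let $h$ and $h^+$ be the codimensions of $W$ in $P_e$ and of $P_1W$ in $P_{e+1}$. Then
$$h^+\le f_e(h)+\gamma(W).$$
Suppose that equality holds, that $\gamma(W)=1$, and that the finite scheme $Z$ defined by $W$ imposes independent conditions on linear forms. Then $Z$ has length $h=h^+$.
\end{prop}

In particular, if $J\subset P$ is a homogeneous ideal and $J_{e+1}$ is base point free, then
\begin{equation}\label{bpf}
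\dim(P/J)_{e+1}\le f_e(\dim(P/J)_e).
\end{equation}

\begin{lem}\label{ci}
Let $e\ge2$, let $J\subset P$ be a homogeneous ideal generated in degrees at most $e$, and put $h_i=\dim(P/J)_i$. Assume that $J_e$ is base point free and that $h_e=(h_0+\cdots+h_e)_{\ang e}\ge1$. Then $p=h_1\ge2$, and $J$ is a complete intersection of $N-p$ linear forms, one form of degree $a$ with $2\le a\le e$, and $p-1$ forms of degree $e$.
\end{lem}

We prove the two statements together by induction on $N$. The lemma in $N$ variables uses the proposition in $N$ variables, and the proposition uses both statements in $N-1$ variables.

\begin{proof}[Proof of Lemma \ref{ci}]
Put
$$\tau=h_0+\cdots+h_{e-1},\quad\sigma=\tau+h_e,\quad g=\tau_{\ang{e-1}},\quad c=c_{e-1}(g),\quad\Sigma=\tau^{\ang{e-1}}.$$
Green's theorem for $(P/J)[z]$ gives $1\le h_{e-1}\le g$, so $c\ge1$. By \eqref{bpf} we have $h_e\le f_{e-1}(h_{e-1})\le f_{e-1}(g)$. Hence $b=g^{\ang{e-1}}-h_e\ge c$. By \eqref{id} and the hypothesis,
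$$\Sigma-\sigma=b=\Sigma_{\ang e}-\sigma_{\ang e},\qquad c_e(\Sigma)=c+1.$$
Thus the $b$ largest monomials of $\Lambda_e(\Sigma)$ are prime to $y_1$.

Write the largest one as $\mu=\nu y_j$, where $y_j$ is its smallest variable. It is immediately preceded by $\nu y_{j-1},\ldots,\nu y_1$, so $b\le j-1$. Since $y_j^e\le\mu$, we also have $j\le c+1$. It follows that $b=c$ and $j=c+1$. As $\mu<y_{c+2}^e$, we get $\mu=y_{c+2}^{a-1}y_{c+1}^{e-a+1}$ with $1\le a\le e$. So $\Lambda_e(\Sigma)$ consists of the monomials in $y_1,\ldots,y_{c+2}$ that are not divisible by $y_{c+2}^a$.

Let $\Gamma_i$ be the set of monomials of degree $i$ in $y_1,\ldots,y_{c+1}$ that are not divisible by $y_{c+1}^a$, and let $\theta_i=|\Gamma_i|$. Sorting $\Lambda_e(\Sigma)$ by the exponent of $y_1$ gives $\Sigma=\theta_0+\cdots+\theta_e$ and $\Sigma_{\ang e}=\theta_e$. Hence $\tau=\theta_0+\cdots+\theta_{e-1}$, and the same count in degree $e-1$ gives $g=\theta_{e-1}$. Now $h_e=\theta_e-c=f_{e-1}(g)\ge1$ forces $h_{e-1}=g$.

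Each $\Gamma_i$ is an initial segment, and $y_1\Gamma_i\subset\Gamma_{i+1}$. By Macaulay's theorem, $h_i<\theta_i$ would therefore imply $h_{i+1}<\theta_{i+1}$. Thus $h_i\ge\theta_i$ for all $i<e$. These are equalities, because both sides have sum $\tau$.

If $a=1$, then $h_1=c$, and $J$ is generated by its linear forms and $c$ forms of degree $e$. Here $c\ge2$ because $h_e\ge1$, and we obtain the statement with $a$ replaced by $e$. If $a\ge2$, then $h_1=c+1$, and $J$ is generated by its linear forms, one form of degree $a$ and $c$ further forms of degree $e$. In both cases the artinian ideal $J$ has $N$ generators.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
The cases $N=1$ and $h=0$ are clear. Otherwise let $\ell$ be a general linear form, let $W'$ be the restriction of $W$ to $\ell$, and let $h'$ be its codimension. Let $\rho\le h$ be the rank of $\times\ell:P_e/W\to P_{e+1}/P_1W$. By induction, Green's theorem and \eqref{rec},
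$$h^+\le\rho+f_e(h')+\gamma(W')\le h+f_e(h_{\ang e})+\gamma(W')=f_e(h)+1+\gamma(W').$$
This proves the inequality when $\gamma(W)\ge1$.

Assume now that $\gamma(W)\le1$ and $h^+=f_e(h)+1$. It remains to show that $\gamma(W)=1$ and that the assertion on $Z$ holds. The space $W'$ is base point free, $\rho=h$, and $f_e(h')=f_e(h_{\ang e})$. So either $h'=0$ or $h'=h_{\ang e}\ge1$.

If $h'=0$, then $((W):\ell)_e=W$ and $(W,\ell)_e=P_e$. By the criterion of Bayer and Stillman \cite[Theorem 1.10]{BS}, these two equalities imply that $(W)$ is $e$-regular. The Hilbert function of $P/(W)$ then agrees with its Hilbert polynomial in degrees at least $e$. Hence $Z$ is non empty of length $h=h^+$.

If $h'=h_{\ang e}\ge1$, then $e\ge2$ because $W'$ is base point free. Let $I'$ be the ideal generated by the spaces $I'_i=\{G\in P_i\mid GP_{e-i}\subset W\}$ for $i\le e$. If $i<e$ and $\ell G\in I'_{i+1}$, then $\ell GP_{e-i}\subset P_1W$, and so $G\in I'_i$ because $\rho=h$. Consequently the values of the Hilbert function of $P/(I',\ell)$ in degrees at most $e$ have sum $h$, and the last one is $h'$.

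By Lemma \ref{ci}, the image of $I'$ in $P/(\ell)$ is generated by a regular sequence of $N-1$ forms. Their lifts to $I'$ generate $I'$, by induction on the degree and the injectivity of $\times\ell$ just proved. So $I'$ is a complete intersection of dimension one, and it is the saturated ideal of $Z$. Thus $\gamma(W)=1$. The Hilbert function of $Z$ increases by $h'\ge1$ from degree $e-1\ge1$ to degree $e$. In this case, therefore, $Z$ does not impose independent conditions on linear forms.
\end{proof}

\section{The number of Laplace equations}\label{s5}

We return to the notation of Section \ref{s3}, and we begin with the range $k=1$.

\begin{prop}\label{tight}
Let $U\subset R_d$ be base point free, of codimension $v\ge1$. Then $v\le f_e(\sigma_e)+1$. Suppose that equality holds and that $g=(\sigma_e)_{\ang e}\ge2$. Then $h_e=g$, $h_d=g-1$, and one of the following occurs:
\begin{enumerate}
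\item[(a)] $g\le n-1$, and $h_i\ge g$ for $1\le i\le e$;
\item[(b)] $n=2$, $d\ge3$, and $(h_0,\ldots,h_d)=(1,2,3,\ldots,3,2,1)$, where $3$ appears $d-3$ times.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\gamma=\gamma(J_e)$, and let $h^+$ be the codimension of $\bR_1J_e$. By Proposition \ref{growth} and Lemma \ref{ideal},
\begin{equation}\label{chain}
h_d\le h^+-\gamma\le f_e(h_e)\le f_e\big((\sigma_e)_{\ang e}\big).
\end{equation}
Since $v=\sigma_e+h_d$, the bound follows from \eqref{rec}. Assume that equality holds throughout and that $g\ge2$. Then $h_e=g$ and $\dim J_d/\bR_1J_e=\gamma$. Let $Z$ be the subscheme of the hyperplane $L$ defined by $J_e$. We distinguish three cases.

\smallskip
\noindent\textit{Case $\gamma\ge2$.} We apply Lemma \ref{second} with $j=1$. Let $Y$ be a component of $Z_{\rm red}$ of dimension $\gamma-1$. The forms $F_i$ have no common zero on $Y$, so they define a finite map $Y\to\p^{\gamma-1}$ of degree $d^{\gamma-1}\deg Y$. For $y\in Y$ we have
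$$\sum F_i(y)Q_i(w)=w(y)\,G_w(y).$$
For general $\lambda\in\p^{\gamma-1}$, the non zero quadratic form $\sum\lambda_iQ_i$ is thus divisible by the linear form $w\mapsto w(y)$ for each of the $d^{\gamma-1}\deg Y$ distinct points $y$ over $\lambda$. Hence $d^{\gamma-1}\le2$, that is, $d=\gamma=2$. Then $h_1=2$, $h_2=f_1(2)=1$ and $v=4$. Two conics have a common zero, so $n\ge3$, and (a) holds.

\smallskip
\noindent\textit{Case $\gamma=1$.} Lemma \ref{second} gives $wG_w=Q(w)F$ on the finite scheme $Z$, where $Q\ne0$ and $F$ vanishes at no point of $Z$. Choose $w_0\in\bR_1$ vanishing at no point of $Z$, with $Q(w_0)=1$. Consider the linear maps from $\bR_1$ to the algebra $D=H^0(\cO_Z)$ given by
$$\alpha(w)=w/w_0,\qquad\beta(w)=w_0G_w/F.$$
They satisfy $\alpha(w)\beta(w)=Q(w)$ and $\alpha(w_0)=\beta(w_0)=1$. Polarizing at $w_0$ shows that $\alpha(w)+\beta(w)\in\C$. So $\alpha(w)$ is a root of a monic quadratic polynomial over $\C$.

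The image of $\alpha$ is therefore closed under squares, hence under products. It generates $D$, so it equals $D$. This says that $Z$ imposes independent conditions on linear forms. By Proposition \ref{growth}, $Z$ has length $g=h^+$, so $h_d=g-1$ and $g\le n$. For $1\le i\le e$ the forms of $J_i$ vanish on $Z$, so $h_i\ge g$. If $g<n$ we have (a).

Let $g=n$. Every element of $D$ satisfies a quadratic equation. Hence either $D$ is local with maximal ideal of square zero, or $D=\C\times\C$.

In the first situation $Z$ is the first order neighbourhood of a point $x$ in the hyperplane $L$. Let $\varphi$ be the finite morphism defined by $U$ on $\p^n$. A form of $U$ that vanishes at $x$ vanishes on $Z$, so $d\varphi_x$ kills $T_xL$. By generic smoothness and the finiteness of $\varphi$, the locus where $d\varphi$ has rank at most $i$ has dimension at most $i$. A general $L$ avoids the finitely many points of rank zero. At a point of rank one the kernel determines $L$, so these points account for at most a one-dimensional family of hyperplanes. As $n\ge2$, this situation does not occur for general $L$.

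In the second situation $n=g=2$, and $Z$ consists of two distinct points $x,x'$. Then $e\ge2$, since $Z$ is not a linear space. For $e=2$ we get (b). Let $e\ge3$, and suppose that $h_{e-1}=2$. Then $J_{e-1}$ and $J_e$ consist of all the multiples of the binary quadric defining $Z$, so $J_e=\bR_1J_{e-1}$. Lemma \ref{second} with $j=2$ gives a non zero cubic form $Q(w)$ divisible by $w(x)^2w(x')^2$, which is absurd. So $h_{e-1}\ge3$, and Macaulay's theorem gives $h_i\ge3$ for $2\le i<e$. On the other hand $(3e)_{\ang e}=3>g$, so $\sigma_e\le3e-1$. This forces (b).

\smallskip
\noindent\textit{Case $\gamma=0$.} Now $e\ge2$ and $J_d=\bR_1J_e$, and Lemma \ref{ci} applies to the ideal generated by $J_1,\ldots,J_e$. With $p$ and $a$ as in that lemma, let $\theta_i$ be the number of monomials of degree $i$ in $y_1,\ldots,y_p$ that are not divisible by $y_p^a$. The Hilbert series of the complete intersection gives
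$$h_e=\theta_e-(p-1),\qquad h_d=\theta_d-p(p-1).$$
The set $\Lambda_e(h_e)$ is obtained from $\Lambda_e(\theta_e)$ by removing $\nu y_1,\ldots,\nu y_{p-1}$, where $\nu=y_p^{a-1}y_{p-1}^{e-a}$. These monomials have $\binom p2$ multiples in $\Lambda_d(\theta_d)$, and $\Lambda_e(h_e)$ contains $p-1$ pure powers. So
$$f_e(h_e)=\theta_d-\binom p2-(p-1).$$
The equality $h_d=f_e(h_e)$ gives $p=2$. Hence $a=g+1$, $h_d=g-1$, and $h_i=\min\{i+1,a\}$ for $i<e$. If $g=2$ we have (a) or (b), according to whether $n\ge3$ or $n=2$. It remains to exclude $g\ge3$.

We first reduce to the plane. For $L\in\Omega$, let $E_L\subset S_1$ be the space of differentials at $L$ of the forms of $V$ that vanish at $L$. It is the annihilator of $\{w\in R_1\mid L^ew\in U+\C L^d\}$, which is the preimage of $J_1$ in $R_1$. So $\dim E_L=h_1=2$. The forms of $V$ killed by $L$ make up the space $J_d^\perp$, of dimension $g-1\ge2$. They are killed by $J_1$, so they belong to $\C[E_L]$.

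Take two independent such forms $F_1,F_2$. At a general point $L'$, the differential of $F_1/F_2$ is a non zero element of $E_L\cap E_{L'}$. By closedness, $E_L\cap E_{L'}\ne0$ for all $L,L'\in\Omega$. Projective lines that meet pairwise are concurrent or coplanar. The spaces $E_L$ have no common non zero element, because $E_L$ vanishes at $L$. Hence they all lie in a space $E\subset S_1$ of dimension three. For any $F\in V$, the differential of $F/F_1$ at a general point lies in $E$. So the derivations in $E^\perp\subset R_1$ kill $F/F_1$ as well as $F_1$, and $V\subset\C[E]$. Thus $U\supset E^\perp R_e$. Passing to $R/(E^\perp)$ keeps $U$ base point free and changes none of the $\sigma_i$. We may therefore assume that $n=2$.

Consider the syzygy bundle
$$0\longrightarrow K\longrightarrow U\otimes\cO_{\p^2}\longrightarrow\cO_{\p^2}(d)\longrightarrow0.$$
On the general line $L$, it is the sum of a trivial bundle and of the syzygy bundle $K'$ of $J_d$. The bundle $K'$ has rank $d-g+1$, degree $-d$, and no non zero section. If $x,y$ is a basis of $\bR_1$, the map $G\mapsto xG\otimes y-yG\otimes x$ embeds $J_e$, of dimension $d-g$, in $H^0(K'(1))$. Hence $K'=\cO_L(-1)^{d-g}\oplus\cO_L(-g)$.

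We use the following case of the Grauert--M\"ulich--Spindler theorem \cite[Chapter II, Theorem 2.1.4]{OSS}: a bundle on $\p^2$ with generic splitting type $b_1\ge b_2\ge\cdots$ and $b_1-b_2\ge2$ contains $\cO_{\p^2}(b_1)$ as a subsheaf. Since $g\ge3$, it gives $H^0(K^*(-g))\ne0$. The dual of the sequence defining $K$ shows that this group is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(4)$ in Theorem \ref{main}]
Clearly $s=\sigma_t\le v$. Define $s_t=s$, $s_{i+1}=s_i^{\ang i}$ and $g_i=(s_i)_{\ang i}$. By \eqref{id},
$$g_{i+1}=g_i^{\ang i}=s_{i+1}-s_i\ge g_i,\qquad B(s)=s_d-c_t(s)=f_e(s_e).$$
In particular $B$ is strictly increasing. Lemma \ref{ideal} gives $\sigma_i\le s_i$ and $h_i\le g_i$ for $t\le i\le e$. So Proposition \ref{tight} yields
\begin{equation}\label{plusone}
v\le B(s)+1.
\end{equation}
We only have to examine the case $v=B(s)+1$.

If $g_t=0$, then $s_d=s$ and $c_t(s)=1$, so $v=s$. If $g_t=1$, then $s_d=s+k$, $c_t(s)=2$ and $s\ge t+1$. So $v=s+k-1\le s+kq(s)-1$.

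Let $g_t\ge2$. Then $\sigma_e=s_e$, and the second part of Proposition \ref{tight} applies with $g=g_e$. In case (a) we have $g\le n-1$ and $s\ge1+gt$, so $g\le q(s)$. Therefore
$$v=s+(g_{t+1}+\cdots+g_e)+(g-1)\le s+kg-1\le s+kq(s)-1.$$
In case (b), $k\ge2$ would give $2=g_e\ge h_{e-1}^{\ang{e-1}}\ge3$. So $k=1$, $n=2$, $s=3d-4$ and $v=3d-3$.

In every case $v\le\Phi(s)$. This includes the exceptional argument $s=3d-4$, where the three terms of the maximum are all equal to $s$.
\end{proof}

\begin{rem}
The argument also covers an arbitrary homogeneous ideal with $b=\gamma(I_d)\ge1$. Then $\gamma(J_d)=b-1$, and the first inequality of \eqref{chain} becomes $h_d\le h^+-\gamma+b-1$. We obtain $v\le B(s)+b$.
\end{rem}

\section{Classes of ideals reaching the bound}\label{s6}

In this section, the \textit{rank} of $U\subset R_d$ is the rank of $\times L^k:R_t\to R_d/U$ for general $L$. We fix $1\le s\le r_t$. We will use the inequalities
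\begin{equation}\label{room}
r_d-r_t\ge k\binom{n+1}2\ge k(n-1)+n.
\end{equation}

\subsection{Monomial ideals}

\begin{prop}\label{mono}
For $v=B(s)$, for $v=s$, and for $v=s+kq(s)-1$ when $q(s)\ge1$, there is a base point free monomial space $U\subset R_d$ of codimension $v$ and rank at most $s$.
\end{prop}
\begin{proof}
For $v=B(s)$, identify $y_i$ with $x_{i-1}$. Let $W\subset R_t$ be spanned by the monomials outside $\Lambda_t(s)$, and let $U=R_kW+\ang{x_0^d,\ldots,x_n^d}$. Its codimension is $s_d-c_t(s)=B(s)$, and $L^kW\subset U$.

For $v=s$, take any monomial space of codimension $s$ that contains the pure powers. It exists by \eqref{room}.

Finally let $q=q(s)\ge1$, and consider
$$V_0=\C[X_0,X_1]_{d-1}\cdot\ang{X_2,\ldots,X_{q+1}}.$$
This space has dimension $qd$ and contains no pure power. Divide it by $X_0^{d-1}X_2$. Near a general point it is then spanned by the functions $\xi^j$ and $\xi^j\eta_i$, for $0\le j<d$ and $1\le i<q$, where $\xi,\eta_1,\ldots,\eta_{q-1}$ are part of a system of local coordinates centred at the point. Its $t$-jets span a space of dimension $qt+1\le s$. Add to $V_0$ another $s-qt-1$ monomials that are not pure powers; there are enough of them by \eqref{room}. The resulting space $V$ has dimension $s+kq-1$, and $U=V^\perp$ has rank at most $s$.
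\end{proof}

\subsection{The exceptional value in the plane}

For odd $d$, monomial ideals with the following invariants appear in \cite{AB}, where it is also shown that none exist for even $d$.

\begin{prop}\label{plane}
Let $n=2$, $k=1$ and $d\ge3$. There is a base point free space $U\subset\C[x,y,z]_d$ of codimension $3d-3$ and rank at most $3d-4$.
\end{prop}
\begin{proof}
We choose coprime forms $F_1,F_2\in\C[x,y]_d$ whose Jacobian is a square $C^2$. For odd $d$ take $x^d$ and $y^d$. For even $d$ take
$$x^{d-1}\big((d-2)x-dy\big)\quad\text{and}\quad y^{d-1}\big(dx-(d-2)y\big),$$
whose Jacobian is a non zero constant times $x^{d-2}y^{d-2}(x-y)^2$. The space
$$U=z^3R_{d-3}+\ang{F_1,F_2,zC}$$
is base point free of codimension $3d-3$. We must show that its restriction to a general line $z=\ell(x,y)$ is not all of $\C[x,y]_d$. This means that $F_1,F_2,\ell C$ are linearly dependent modulo $\ell^3$.

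Dehomogenize so that $\ell$ becomes an affine coordinate $\xi$. After changing the basis of the pencil and rescaling $C$, we may write $F_1=a_1\xi+a_2\xi^2+\cdots$, $F_2(0)=1$, and
$$C^2=F_1'F_2-F_1F_2'=a_1+2a_2\xi+\cdots.$$
If $C=b_0+b_1\xi+\cdots$, then $b_0^2=a_1$ and $b_0b_1=a_2$. Hence $F_1\equiv b_0\xi C$ modulo $\xi^3$.
\end{proof}

\subsection{Intermediate values and the least number of generators}

\begin{proof}[Proof of $(4)\Rightarrow(2)$ in Theorem \ref{main}]
Propositions \ref{mono} and \ref{plane} give a base point free space of codimension $\Phi(s)$ and rank at most $s$. Enlarging it does not increase the rank. So there is such a space of codimension $v$, with a basis $F_1,\ldots,F_r$.

Let $G_1,\ldots,G_r$ be general forms of degree $d$, and put $U_i=\ang{G_1,\ldots,G_i,F_{i+1},\ldots,F_r}$. Every $U_i$ is base point free of dimension $r$, since these conditions are open and hold for $G_j=F_j$. The spaces $U_i$ and $U_{i+1}$ share a hyperplane, so their ranks differ by at most one. The rank of $U_0$ is at most $s$, and the general space $U_r$ has rank $\min\{r_t,v\}\ge s$. Hence some $U_i$ has rank $s$.
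\end{proof}

\begin{proof}[Proof of Corollary \ref{gens}]
Put $s=r_t-1$. By \eqref{plusone} and the strict monotonicity of $B$, a space of rank less than $s$ has codimension at most $B(s)$. So the least number of generators is $r_d-\Phi(s)$.

The set $\Lambda_t(s)$ misses only $y_{n+1}^t$ among the monomials in $y_1,\ldots,y_{n+1}$. Hence $B(s)=r_d-r_k-n$, which we write as
$$B(s)=s-n+\sum_{j=1}^ku_j,\qquad u_j=\sum_{i=j+1}^{j+t}\binom{n-2+i}{i}.$$
We always have $u_j\ge n-1$. Moreover $u_k\ge2(n-1)$, unless $t=1$ and either $n=2$ or $(n,k)=(3,1)$. Outside these cases, $B(s)\ge s+k(n-1)-1$, so $B(s)$ is the largest of the three terms defining $\Phi(s)$. In these cases, $q(s)=n-1$ and $s+kq(s)-1=B(s)+1$. Finally, for $n=2$, $k=1$ and $d\ge3$, the equality $r_t-1=3d-4$ holds only for $d=3$. There $\Phi(5)=6=B(5)+1$.
\end{proof}

\begin{rem}
Consider ideals minimally generated by $r$ plane quartics, as in several examples of \cite{DIV}. By Theorem \ref{main}, an artinian one can fail the WLP in degree $3$ exactly when $r\in\{5,6\}$, and it can fail the SLP at the range $2$ in degree $2$ exactly when $8\le r\le11$. In all these cases $\delta=1$.
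\end{rem}

\section{The WLP and line arrangements on $\p^2$}\label{s7}

Let $n=2$ and let $d$ be odd. Take $d$ distinct non concurrent lines $l_1,\ldots,l_d$, and put $G=l_1\cdots l_d$. Vall\`es \cite{V} showed that $(l_1^d,\ldots,l_d^d,G)$ fails the WLP in degree $d-1$. According to \cite[Conjecture 1]{DIV}, an ideal $(l_1^d,\ldots,l_d^d,F)$ with $F\in R_d$ should fail the WLP in this degree only if $F\in\ang{l_1^d,\ldots,l_d^d,G}$. The case $d=3$ is Togliatti's result. The conjecture is false in all the other degrees.

\begin{prop}
Let $d\ge5$ be odd. There is a form $F\in R_d$ outside $\ang{l_1^d,\ldots,l_d^d,G}$ such that $(l_1^d,\ldots,l_d^d,F)$ fails the WLP in degree $d-1$:
\begin{itemize}
\item for every choice of the lines, if $d\equiv1\pmod4$;
\item for some choice with no three lines concurrent, if $d\equiv3\pmod4$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\Theta$ be the classical trilinear form on $R_d$ defined by $\Theta(L_1^d,L_2^d,L_3^d)=\det(L_1,L_2,L_3)^d$. It is alternating because $d$ is odd. The alternating bilinear form $\omega=\Theta(G,\cdot,\cdot)$ satisfies
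$$\omega(L^d,M^d)=\prod_{i=1}^d\det(l_i,L,M).$$
Its kernel contains $G$ and the independent forms $l_1^d,\ldots,l_d^d$.

For general $L$, the element $\omega(L^d,\cdot)$ of $S_d$ is the union of the $d$ lines joining $[L]$ to the points $[l_i]$. It has multiplicity $d$ at $[L]$, and it is apolar to $\ker\omega$. If $F\in\ker\omega$ is independent of the $l_i^d$, then $\times L:A_{d-1}\to A_d$ is therefore a non surjective map between spaces of the same dimension. So it suffices to obtain $\dim\ker\omega\ge d+2$, that is, $\operatorname{rk}\omega<N=\binom{d+1}2$.

For general lines the forms $l_1^d,\ldots,l_d^d,G$ are independent. Indeed, this is true when $l_d=z$ and the other $l_i$ are distinct lines in $\ang{x,y}$. Thus $\operatorname{rk}\omega\le N$ for general lines, hence for all lines. If $d\equiv1\pmod4$, then $N$ is odd while the rank is even, and we are done.

Let $d\equiv3\pmod4$, so that $d\ge7$. Under the identification $\bigwedge^NR_d^*\simeq\bigwedge^{d+1}R_d$ we have
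$$\omega^{\wedge N/2}=\frac{P}{Q}\;l_1^d\wedge\cdots\wedge l_d^d\wedge G,$$
where $P$ and $Q$ are coprime polynomials in the coefficients of the $l_i$. The polynomial $P$ divides every coordinate of $\omega^{\wedge N/2}$, so $\operatorname{rk}\omega<N$ wherever $P$ vanishes. We may assume that $P\ne0$.

The function $P/Q$ has degree $N/2-d-1>0$ in $l_1$, and it changes at most by a sign when the lines are permuted. So $P$ is not constant, and its zero locus is invariant under permutations. If every zero of $P$ had three concurrent lines, then $P$ would be divisible by one of the irreducible polynomials $\det(l_i,l_j,l_m)$, hence by all of them. Its degree in $l_1$ would be at least $\binom{d-1}2$. But this degree is at most $N/2=d(d+1)/4$, which is smaller than $\binom{d-1}2$ for $d\ge7$.
\end{proof}

We do not know whether the conjecture holds for general lines when $d\equiv3\pmod4$ and $d\ge7$.

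\end{document}
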